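\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:klt}}
\newtheorem*{introB}{Theorem~\ref{thm:four}}
\newtheorem*{introC}{Corollary~\ref{cor:iff}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hs}{\widehat{\sigma}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Div}{div}

\title{Secant varieties of Segre products and log terminal singularities}
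\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the affine cone over the third secant variety of any Segre or Segre--Veronese variety is of klt type. In particular this secant variety is projectively normal and arithmetically Cohen--Macaulay, and it has rational singularities. The order three cannot be raised: for every $r\geq 4$, the $r$-th secant variety of a Segre product with sufficiently many factors is not of klt type.
\end{abstract}

\maketitle

\section{Introduction}

Tensors of border rank at most $r$ form the $r$-th secant variety $\sigma_r(X)$ of a Segre product $X=\P(V_1)\times\dots\times\P(V_n)$. Partially symmetric tensors lead in the same way to Segre--Veronese varieties. We write $\hs_r(X)$ for the affine cone over $\sigma_r(X)$.

Micha\l ek, Oeding and Zwiernik \cite{MOZ} proved that for every Segre product $\sigma_2(X)$ is covered by normal affine toric varieties, and therefore has rational singularities. Khadam, Micha\l ek and Zwiernik \cite{KMZ} extended this to Segre--Veronese varieties. We ask how far such a statement, valid in every format, can be pushed in $r$.

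A natural class of singularities between the toric and the rational ones is the following. A variety is of \emph{klt type} if it is normal and is covered by open sets $U$ carrying an effective $\Q$-divisor $\Delta$ such that $(U,\Delta)$ is Kawamata log terminal. Log canonical pairs define \emph{lc type} in the same way. Normal toric varieties are of klt type, and varieties of klt type have rational singularities \cite[Theorem~5.22]{KM}.

Earlier results on the singularities of $\sigma_3(X)$ restrict either the number of factors or the embedding. Landsberg and Weyman \cite{LW} showed that it is arithmetically Cohen--Macaulay for Segre products of three factors. Oeding \cite{Oe} conjectured this property for all secant varieties of Segre products and collected the known cases. Choi, Lacini, Park and Sheridan \cite{CLPS} proved that $\sigma_3(X)$ is arithmetically Cohen--Macaulay with rational singularities when the embedding is sufficiently positive; see also \cite{CP}. Segre embeddings are never positive enough for their method, because they contain lines. For any number of factors, Qi \cite{Qi} found set-theoretic equations of $\sigma_3$, and Jagie\l\l a and Jelisiejew \cite{JJ} constructed resolutions of $\sigma_r$ for $r\leq 4$ in identifiable formats. The latter authors also proved that the normalization of $\sigma_4(\P^3\times\P^3\times\P^3)$ has rational singularities.

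Our main result has no hypothesis on the format, and it covers the vertex of the cone.

\begin{introA}
For every Segre--Veronese variety $X$, the cone $\hs_3(X)$ is of klt type. In particular $\sigma_3(X)$ is of klt type, has rational singularities, and is projectively normal and arithmetically Cohen--Macaulay.
\end{introA}

This proves Oeding's conjecture for $r=3$. The klt property stops at exactly this point.

\begin{introB}
Let $r\geq 4$ and $n\geq\max(81,3r)$. The normalization of $\sigma_r((\P^1)^n)$ is not of lc type. No Segre product with $n$ factors has $r$-th secant variety of klt type.
\end{introB}

In particular these varieties are not locally toric. Failures of log terminality were found before for sufficiently positive embeddings of surfaces and $r\geq 10$ \cite{CLPS}. The two theorems and \cite{MOZ} give a complete answer.

\begin{introC}
The variety $\sigma_r(X)$ is of klt type for every Segre product $X$ if and only if $r\leq 3$.
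\end{introC}

We do not decide whether $\sigma_4(X)$ is always normal, or always has rational singularities. Theorem~\ref{thm:four} excludes neither. We have not optimized the constant $81$.

The proofs use functions of $r$ points of $X$ and their orders of vanishing where two points collide. In Section~\ref{sec:ring} we embed the coordinate ring of $\hs_3(X)$ in a normal ring, which we filter by such orders. The filtration is modelled on Scala's filtration of symmetric powers of tautological bundles \cite{Sc}. In Section~\ref{sec:cox} we describe all functions of three points with prescribed orders. The bracket ring that appears there is familiar as the Cox ring of $\P^n$ blown up in $n+2$ points \cite{CT}. In Section~\ref{sec:normal} we show that the two rings of Section~\ref{sec:ring} coincide. The argument straightens products indexed by graphs, in the spirit of Raicu's work on $\sigma_2$ \cite{Ra}. Section~\ref{sec:klt} constructs the klt boundary, and Section~\ref{sec:four} treats $r\geq4$. The ground field is $\C$.

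\section{A normal ring containing the coordinate ring}\label{sec:ring}

Let $X=\P(V_1)\times\dots\times\P(V_n)$ be embedded in $\P(V)$, where $V=\bigotimes_j S^{d_j}V_j$, $\dim V_j\geq2$ and $d_j\geq 1$. Put $N=\dim X$. The affine cone $\hX$ is normal. The sum map $(x_1,\dots,x_r)\mapsto x_1+\dots+x_r$ identifies $\C[\hs_r(X)]$ with a subring of $\C[\hX^r]^{\fS_r}$.

By \cite{BGLM}, the quotient of an affine variety of klt type by a reductive group is of klt type. This allows us to enlarge the format.

\begin{lem}\label{lem:enlarge}
Let $X'$ be obtained from $X$ by enlarging the spaces $V_j$ and adding factors. If $\hs_r(X')$ is of klt type, so is $\hs_r(X)$. The same holds for $\sigma_r$.
\end{lem}
\begin{proof}
For an added factor let $V_j$ be a line in $V_j'$. Let $\C^*$ act on $V_j'$ with weight $0$ on $V_j$ and weight $1$ on a complement. The weights on $V'$ are nonnegative, the part of weight zero is $V$, and the projection $V'\to V$ maps $\hX'$ onto $\hX\subset \hX'$. Hence $\hs_r(X)=\hs_r(X')/\!\!/\C^*$. The same equality holds for the affine charts $\{L=1\}$ with $L\in V^*$.
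\end{proof}

On a standard affine chart we write $x_a=t_a\varphi(y_a)$, where $t_a\in\C^*$, $y_a\in\C^N$ and $\varphi$ is the monomial parametrization of $X$. Let $\Delta_{ab}$ be the diagonal $[x_a]=[x_b]$, and let $\ord_{ab}$ be the order of vanishing along it.

\begin{defn}[The valuation $\val_{ab}$]
Replace the coordinates $t_a$ and $y_b$ by $t_a+t_b$ and $y_b-y_a$. Let $\val_{ab}$ be the monomial valuation of $\C(\hX^r)$ with weight $-1$ on $t_b$, weight $1$ on the entries of $y_b-y_a$, and weight $0$ on all other coordinates.
\end{defn}

Directly from the definition, $\val_{ab}(t_a)=\val_{ab}(t_b)=-1$ and
\begin{equation}\label{eq:ordval}
\ord_{ab}(f)\geq\val_{ab}(f)\qquad\text{for every polynomial $f$ in the $t_c$ and $y_c$.}
\end{equation}
In the birational coordinates $\epsilon=1/t_b$, $\xi=t_b(y_b-y_a)$, $\tau=t_a+t_b$ and $y_a$, the valuation $\val_{ab}$ is the order along $\epsilon=0$. We have
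\begin{equation}\label{eq:tangent}
x_a+x_b=\tau\varphi(y_a)+\frac{\varphi(y_a+\epsilon\xi)-\varphi(y_a)}{\epsilon},
\end{equation}
which is a polynomial in $\epsilon$ with constant term $\tau\varphi(y_a)+d\varphi_{y_a}(\xi)$. The transposition $(ab)$ acts by
\[
(\epsilon,\xi,\tau,y_a)\mapsto\bigl(-\epsilon/(1-\tau\epsilon),\,(1-\tau\epsilon)\xi,\,\tau,\,y_a+\epsilon\xi\bigr).
\]
It fixes the divisor $\epsilon=0$ pointwise, and no other nontrivial permutation does. Thus $\val_{ab}=\val_{ba}$, and this valuation has ramification index $2$ over $\C(\hX^r)^{\fS_r}$.

We now take $r=3$ and put
\[
S=\C[\hs_3(X)],\qquad R=\{f\in\C[\hX^3]^{\fS_3}:\ \val_{12}(f)\geq0\}.
\]
The ring $R$ is graded and integrally closed, and $S\subset R$ by \eqref{eq:tangent}. Partitions below have at most three parts. For partitions of the same number, $\kappa$ \emph{precedes} $\nu$ if $(\kappa_3,\kappa_2)$ is lexicographically smaller than $(\nu_3,\nu_2)$. This holds whenever $\kappa$ strictly dominates $\nu$.

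\begin{defn}[$H(\nu)$, initial term]
For a partition $\nu$, let $H(\nu)$ be the space of functions on $\hX^3$ which are homogeneous of degree $\nu_a$ in $x_a$ and satisfy
\[
\ord_{ab}\geq 2\nu_b\qquad\text{for all }a<b.
\]
Let $H(\nu)^{\rm sym}$ be the subspace fixed by the stabilizer $\fS_\nu\subset\fS_3$ of $\nu$. The \emph{initial term} of a nonzero homogeneous $f\in R$ is its multihomogeneous component $f_\nu$, where $\nu$ is the first partition with $f_\nu\neq0$.
\end{defn}

\begin{lem}\label{lem:initial}
The initial term $f_\nu$ lies in $H(\nu)^{\rm sym}$.
\end{lem}
\begin{proof}
Symmetry is clear. Fix $a<b$ and let $c$ be the third index. Let $f'$ be the part of $f$ of degree $\nu_c$ in $x_c$. Then $\val_{ab}(f')\geq0$. A component of $f'$ of degree less than $\nu_b$ in $x_a$ or in $x_b$ vanishes, because the decreasing rearrangement of its multidegree strictly dominates $\nu$. So $f'=(t_at_b)^{\nu_b}f''$ for a polynomial $f''$ with $\val_{ab}(f'')\geq2\nu_b$. Now apply \eqref{eq:ordval}.
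\end{proof}

\section{Functions of three points}\label{sec:cox}

In this section we find generators for the functions with prescribed orders along the three diagonals. Let $P$ be the ring of polynomials in vectors $v_{j1},v_{j2},v_{j3}\in V_j$, $j=1,\dots,n$. It contains $\C[\hX^3]$ through $x_a=\bigotimes_jv_{ja}^{d_j}$. The diagonal $\Delta_{ab}$ becomes the locus where $v_{ja}$ and $v_{jb}$ are proportional for all $j$. The group $G=\prod_j GL(V_j)$ acts on $P$ and preserves each $\ord_{ab}$. Let $U\subset G$ be a maximal unipotent subgroup. The word \emph{factor} will always refer to an index $j$.

Given $\alpha,\beta\in V_j^*$, write $\alpha_a=\alpha(v_{ja})$, $\beta_a=\beta(v_{ja})$ and
\[
p_{ab}=\alpha_a\beta_b-\alpha_b\beta_a,\qquad z=(z_1,z_2,z_3)=(\alpha_1p_{23},\,\alpha_2p_{31},\,\alpha_3p_{12}).
\]
We call $p_{ab}$ a \emph{minor} and $z$ a \emph{triple} on the factor $j$. Note that $z_1+z_2+z_3=0$. For two triples, on any factors, put
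\[
w(z,z')=z_1z_2'-z_2z_1'=z_2z_3'-z_3z_2'=z_3z_1'-z_1z_3'.
\]
Finally, $D$ denotes a determinant of three linear forms evaluated at $v_{j1},v_{j2},v_{j3}$. The minor $p_{ab}$ vanishes on $\Delta_{ab}$. The functions $w$ and $D$ vanish on all three diagonals.

The first coordinates of $V_j$ give $U$-invariants $u_{ja}=\alpha_a$, $p_{j,ab}$, $D_j$, a triple $z^j$, and $w_{ij}=w(z^i,z^j)$. We omit $D_j$ if $\dim V_j=2$. A \emph{standard product} is a monomial in the $u_{ja}$, $p_{j,ab}$, $D_j$ and $w_{ij}$. Its \emph{formal order} along $\Delta_{ab}$ is its total degree in the $p_{j,ab}$, $D_j$ and $w_{ij}$.

Let $e_{12},e_{23},e_{31}$ be new variables and consider the ring
\[
\cC=\bigoplus_{o\in\Z^3}\{f\in P:\ \ord_{ab}(f)\geq o_{ab}\text{ for all }ab\}\;e^{-o}\ \subset\ P[e^{\pm1}].
\]
We compare it with the variety $\cW$ whose coordinates are vectors $\ell_1,\ell_2,\ell_3,h_1,\dots,h_n\in\C^2$ and scalars $u_{jc},\bar p_{jc},\bar D_j$, and whose equations are
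\[
u_{jc}\,\bar p_{jc}=[\ell_c,h_j],\qquad 1\leq j\leq n,\quad 1\leq c\leq3.
\]
Brackets denote $2\times2$ determinants, and $SL_2$ acts on $\cW$ through $\C^2$.

\begin{prop}\label{prop:cox}
We have $\cC^U\simeq\C[\cW]^{SL_2}$. Every $f\in P$ with $\ord_{ab}(f)\geq o_{ab}$ for all $ab$ is a linear combination of $G$-translates of standard products of formal orders at least $o_{ab}$.
\end{prop}
\begin{proof}
Let $(a,b,c)$ run over the cyclic permutations of $(1,2,3)$. By classical invariant theory, $P^U$ is generated by the $u,p,D$ subject only to the relations $z_1^j+z_2^j+z_3^j=0$. So it is a free module over the polynomial ring $\C[z]$ in the $2n$ variables $z^j_1,z^j_3$. A basis consists of the monomials $M$ in $u,p,D$ which are not divisible by any $u_{jc}p_{j,ab}$.

The $G$-weight and the multidegree of a weight vector in $\C[z]M$ determine $M$, and both gradings are compatible with the orders. Hence $\cC^U$ is free over $\cC\cap\C[z][e^{\pm1}]$, with basis the corresponding monomials in
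\[
u_{jc},\qquad \bar p_{jc}=p_{j,ab}/e_{ab},\qquad \bar D_j=D_j/(e_{12}e_{23}e_{31}).
\]
Likewise $\C[\cW]^{SL_2}$ is free, with the same basis, over the ring $B$ generated by the brackets of the $\ell_c$ and $h_j$.

Set $e_{ab}=[\ell_a,\ell_b]$ and $z_c^j=[\ell_a,\ell_b][\ell_c,h_j]$. The Pl\"ucker relations give $z_1^j+z_2^j+z_3^j=0$ and
\[
[h_i,h_j]=w_{ij}/(e_{12}e_{23}e_{31}).
\]
Since $\dim B=2n+3$, this identifies $B[e^{-1}]$ with $\C[z][e^{\pm1}]$. The subring $B$ is graded by the exponents of $e$, as one sees by scaling $\ell_c$ by $s_c$ and each $h_j$ by $(s_1s_2s_3)^{-1}$.

An element $\phi(z)e^{-o}$ lies in $B$ if and only if it has no pole along the three divisors $[\ell_a,\ell_b]=0$ of $(\C^2)^{n+3}$. On $e_{12}=0$ the $2n$ functions $z_1^j$ and $z_3^j/e_{12}$ are algebraically independent. So the order of $\phi$ along this divisor is its lowest degree in the variables $z_3^j$. That degree also equals $\ord_{12}(\phi)$, because the leading forms of $z_1^j,z_3^j\in P$ along $\Delta_{12}$ are algebraically independent, of degrees $0$ and $1$. The other two divisors are analogous. Thus $B=\cC\cap\C[z][e^{\pm1}]$, which proves the isomorphism.

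The generators of $\cC^U$ just exhibited give the second statement for $U$-invariant $f$. The general case follows by complete reducibility.
\end{proof}

\section{Projective normality}\label{sec:normal}

We will show that every nonzero element of $H(\nu)^{\rm sym}$ is the initial term of an element of $S$. First we choose a convenient spanning set of $H(\nu)$.

\begin{defn}[Blocks, legs]
A \emph{block} is a function $D$, $w(z,z')$ or $z_1z_2'z_3''$, where $z,z',z''$ are triples. It has respectively one, two or three \emph{legs}, lying on the factors of $D$ or of the triples. Let $J\subset P$ be the ideal generated by all blocks.
\end{defn}

A block vanishes on all three diagonals. Each leg on the factor $j$ contributes degree one in each of $v_{j1},v_{j2},v_{j3}$. Since triples take values in a plane, we have
\begin{equation}\label{eq:plucker}
w(z,z')\,z''+w(z',z'')\,z+w(z'',z)\,z'=0.
\end{equation}
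Let $z$ be the triple of $(\alpha,\beta)$, and let $\tilde z=(\beta_1p_{23},\beta_2p_{31},\beta_3p_{12})$ be that of $(\beta,-\alpha)$. Direct expansion gives
\[
p_{12}p_{23}p_{31}=w(z,\tilde z),\qquad p_{12}p_{31}z_1'=\alpha_1w(z',\tilde z)-\beta_1w(z',z).
\]
By Proposition~\ref{prop:cox}, a product $p_{12}p'_{31}$ of any two minors on the factor $j$ is a combination of translates of $p_{j,12}p_{j,31}$ and $D_ju_{j1}$. Therefore, for $\{a,b,c\}=\{1,2,3\}$,
\begin{equation}\label{eq:inJ}
p_{ca}\,p'_{cb}\,z_c\in J\quad\text{for any triple $z$ and any minors $p,p'$ on a common factor.}
\end{equation}

\begin{lem}\label{lem:shape}
The space $H(\nu)$ is spanned by products of $2\nu_3$ blocks, $2(\nu_2-\nu_3)$ minors $p_{12}$, and a multihomogeneous polynomial.
\end{lem}
\begin{proof}
We show by induction on $s\leq2\nu_3$ that $H(\nu)$ is spanned by products of $s$ blocks and a multihomogeneous $g$ with
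\[
\ord_{12}(g)\geq2\nu_2-s,\qquad \ord_{13}(g),\ \ord_{23}(g)\geq2\nu_3-s.
\]
Let $s<2\nu_3$. As $G$ permutes the blocks, Proposition~\ref{prop:cox} lets us assume that $g$ is a standard product whose formal orders satisfy these bounds. It is enough to find a subproduct of $g$ which lies in $J$ and has formal order one along each diagonal. So we may assume that $g$ contains no $D$, no $w$, and no product $p_{j,12}p_{j,23}p_{j,31}$.

On each factor $j$ the degrees of $g$ in $v_{j1},v_{j2},v_{j3}$ are weakly decreasing. Writing $\#$ for exponents on this factor, we get
\[
\#u_1+\#p_{31}\geq\#p_{23},\qquad \#u_1+\#p_{12}\geq\#p_{23},\qquad \#u_2+\#p_{12}\geq\#p_{31}.
\]
Some factor $i$ carries $p_{23}$. By the first two inequalities it carries $u_1$, so $g$ contains $z_1^i$. Some factor $i'$ carries $p_{31}$. If it carries $p_{12}$, we finish by \eqref{eq:inJ}. Otherwise it carries $u_2$, so $g$ contains $z_2^{i'}$.

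Let $T$ be the set of factors on which $g$ contains $p_{12}$. If one of them also carries $u_3$, then $g$ contains a block. If one of them carries $p_{31}$ or $p_{23}$, we finish by \eqref{eq:inJ}. It remains to treat the case in which $g$ has degree zero in $v_{j3}$ for all $j\in T$.

For such $j$, the $s$ blocks have $d_j\nu_3$ legs on $j$, and $g$ has degree $d_j(\nu_2-\nu_3)$ in $v_{j2}$. But $g$ contains more than $2(\nu_2-\nu_3)$ minors $p_{12}$, so $\sum_{j\in T}d_j\geq3$. Hence at least $3\nu_3>s$ legs lie on $T$, and some block has two legs on $T$. If this block is $w(z,z')$, rewrite $w(z,z')z_1^i$ by \eqref{eq:plucker}. If it is $z_1z_2'z_3''$, then $z$ or $z'$ lies on $T$, and accordingly we exchange $z_1$ with $z_1^i$, or $z_2'$ with $z_2^{i'}$.

Each resulting term again has $s$ blocks. In its cofactor, one of $z_1^i,z_2^{i'}$ has been replaced by the corresponding entry of a triple on some $j\in T$. The product of these two entries with $p_{j,12}$ lies in $J$ by \eqref{eq:inJ}. The formal orders of the rest of $g$ have dropped by exactly one. This completes the induction.

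For $s=2\nu_3$ apply Proposition~\ref{prop:cox} to $g$ once more, and note that $D$ and $w$ lie in the ideal generated by the minors $p_{12}$.
\end{proof}

The next lemma removes one box from $\nu$. Suppose that $\nu_1\geq2$. Let $k$ be the number of parts equal to $\nu_1$, let $\mu$ be obtained by lowering $\nu_k$ by one, and let $l$ be the largest index with $\mu_l=\mu_k$.

\begin{lem}\label{lem:box}
For every $f\in H(\nu)$ there is a function $F(x;q)$ on $\hX^3\times\hX$, of multidegree $\mu$ in $x$ and linear in $q$, such that:
\begin{enumerate}
\item $F(x;x_k)=f$, and $F(x;x_b)=0$ for all $b\leq l$ with $b\neq k$;
\item $\ord_{ab}(F)\geq2\mu_b-1$ if $k\leq a<b\leq l$, and $\ord_{ab}(F)\geq2\mu_b$ for all other $a<b$.
\end{enumerate}
\end{lem}
\begin{proof}
We may take $f$ to be a product as in Lemma~\ref{lem:shape}.

\emph{Step 1: reduction to Segre products.} Embed $X$ diagonally in the Segre product with $d_j$ copies of $\P(V_j)$. Distribute the legs on the factor $j$ cyclically among these copies, and continue the cycle with the minors. Each copy receives at most $\nu_3$ legs, and at most $\nu_2$ legs and minors together. The remaining polynomial therefore lifts to the complementary multidegree, and $f$ is the restriction of a product of the same form. Properties (1) and (2) survive restriction. So we assume that all $d_j=1$.

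\emph{Step 2: edges and loops.} Let $\{a,b\}$ be the complement of $k$ in $\{1,2,3\}$. From each block $z_1z_2'z_3''$ move the entry with index $k$ into the remaining polynomial, which we then call $g$. The blocks become $2\nu_3$ functions of the three kinds $D$, $w(z,z')$ and $z_az_b'$. We call them \emph{edges}. An edge has one or two legs and vanishes on $\Delta_{ka}$ and $\Delta_{kb}$. Each leg on $j$ contributes degree one in $v_{jk}$, and each factor carries at most $\nu_3$ legs of edges.

A \emph{loop} is an edge with two legs on the same factor. Consider a loop on $j$ and an edge with two legs on factors $i,i'\neq j$. Their product is a combination of products of an edge on $j,i$ and an edge on $j,i'$. This follows from \eqref{eq:plucker} if one of the two is a $w$, and by exchanging entries otherwise. The number of edges of each kind is unchanged, so all terms stay in $H(\nu)$, and the number of loops drops. We may thus assume:
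\begin{equation}\label{eq:loops}
\text{if there is a loop on $j$, then every edge with two legs has a leg on $j$.}
\end{equation}
In particular all loops lie on one factor. If $\nu_3>0$, it follows that some edge is not a loop.

\emph{Step 3: construction of $F$.} A \emph{piece} is an edge or one of the $2(\nu_2-\nu_3)$ minors. A factor $j$ is \emph{tight} if $g$ has degree zero in $v_{jk}$. Suppose we are given distinct pieces $\Pi$ and $\Pi'$ such that $\Pi$ is not a loop and every tight factor is involved in $\Pi$ or $\Pi'$. We allow either of them to be absent, and then set it equal to $1$.

Write $q=q_1\otimes\dots\otimes q_n$. In $\Pi$ substitute $q_j$ for $v_{jk}$. For each factor $j$ not involved in $\Pi$, the polynomial $\Pi'g$ has positive degree in $v_{jk}$. Differentiate it with respect to $v_{jk}$ in the direction $q_j$, and divide by that degree. Leave the other pieces unchanged, and call the resulting product $F$.

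The function $F$ is linear in $q$, and $F(x;x_k)=f$ by Euler's identity. Its order along $\Delta_{ab}$ is at least that of $f$. For $c\neq k$, the lower bound for the order along $\Delta_{kc}$ drops by one for each of $\Pi,\Pi'$ that vanishes on $\Delta_{kc}$. Moreover $F(x;x_c)=0$ if $\Pi$ vanishes on $\Delta_{kc}$. Properties (1) and (2) therefore hold for the following choices.

\emph{Case $k=1$.} The pieces have total degree at most $\nu_2<\nu_1$ in $v_{j1}$, so no factor is tight. Take $\Pi'=1$. Let $\Pi$ be $1$ if $l=1$, a minor if $l=2$, and an edge that is not a loop if $l=3$. These exist, since $l=2$ gives $\nu_2>\nu_3$, and $l=3$ gives $\nu_3=\nu_1-1>0$.

\emph{Case $k=2$.} A tight factor carries at least $\nu_2-\nu_3>0$ of the minors, so at most two factors are tight. If $l=2$, let $\Pi,\Pi'$ be two minors covering them.

If $l=3$, then $\nu_2=\nu_3+1$ and $\nu_3>0$. We take an edge for $\Pi$ and a minor for $\Pi'$. With at most one tight factor, $\Pi'$ covers it and $\Pi$ is any edge that is not a loop. With two tight factors, each carries one minor and $\nu_3$ legs of edges, and one of them carries no loop. Let $\Pi$ be an edge through that one, and let $\Pi'$ be the minor on the other.

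\emph{Case $k=3$.} Here $\nu=(m,m,m)$, there are $2m$ edges and no minors, and a tight factor carries $m$ legs. We need an edge $\Pi$ that is not a loop and at most one further edge $\Pi'$.

With at most one tight factor, take any such $\Pi$. With two, take $\Pi$ through a tight factor that carries no loop. In both situations at most one tight factor is left, and $\Pi'$ covers it.

Suppose that at least three factors are tight. There is no loop, since otherwise \eqref{eq:loops} would allow at most $m-1$ edges with two legs, hence at most $3m-1$ legs in total. As $3m>2m$, some edge $\Pi$ joins two tight factors. If exactly three are tight, let $\Pi'$ cover the third. Otherwise exactly four are tight, and the edges form an $m$-regular graph without loops on these four vertices. In such a graph complementary pairs of vertices are joined by equally many edges. So there is an edge $\Pi'$ disjoint from $\Pi$.
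\end{proof}

\begin{thm}\label{thm:normal}
For every Segre--Veronese variety we have $S=R$. In particular $\hs_3(X)$ is normal.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:initial} it suffices to show that each nonzero $f\in H(\nu)^{\rm sym}$ is the initial term of an element of $S$. We use induction on $|\nu|$.

If $\nu=(1^k)$, then $f$ is a symmetric $k$-linear form on $V$ which vanishes when two arguments are the same point of $\hX$. For $x=x_1+x_2+x_3$, the element $f(x,\dots,x)\in S$ has initial term $k!f$.

Let $\nu_1\geq2$. Take $F$ from Lemma~\ref{lem:box} and put $\bar F=\sum_{\pi\in\fS_\mu}\pi F$. The bounds (2) still hold for $\bar F$. A multihomogeneous function invariant under $(ab)$ has even order along $\Delta_{ab}$, since $(ab)$ multiplies its leading form by $(-1)^{\ord_{ab}}$. The odd bounds in (2) thus improve by one, and
\[
\bar F=\sum_iF_i(x)L_i(q)\qquad\text{with }F_i\in H(\mu)^{\rm sym},\ L_i\in V^*.
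\]
By (1), $\bar F(x;x_b)=0$ for $b<k$. Also by (1), only permutations fixing $k$ contribute to $\bar F(x;x_k)$. They belong to $\fS_\nu$, so $\bar F(x;x_k)$ is a positive multiple of $f$.

By induction $F_i$ is the initial term of some $\Phi_i\in S$. Put
\[
\Phi=\sum_i\Phi_i\cdot L_i(x_1+x_2+x_3)\in S.
\]
Let $\kappa$ precede or equal $\nu$, and let $\mu'$ be a partition obtained from $\kappa$ by removing a box. Then $(\mu_3',\mu_2')\leq(\nu_3,\nu_2)$ lexicographically. For each of $k=1,2,3$, the last partition of $|\nu|-1$ with this property is $\mu$. Hence only the components of $\Phi_i$ whose multidegree is a permutation of $\mu$ contribute to $\Phi_\kappa$. In other words, $\Phi_\kappa$ is the component of multidegree $\kappa$ of
\[
\sum_{\pi\in\fS_3/\fS_\mu}\pi\Bigl(\sum_{b=1}^3\bar F(x;x_b)\Bigr).
\]
The terms with $b<k$ vanish. Those with $k\leq b\leq l$ are positive multiples of permutations of $f$. For $b>l$ we have $\nu_b\leq\nu_k-2$, so the rearranged multidegree of the term is strictly dominated by $\nu$ and comes after it. The initial term of $\Phi$ is therefore a positive multiple of $f$.
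\end{proof}

\section{The singularities of the third secant variety}\label{sec:klt}

We construct the boundary on $\hs_3(X)$ from a boundary on a blow-up of $X^3$. Assume that $N\geq2$. Let $Y_2$ be the blow-up of the diagonal in $X\times X$. It is smooth over the first copy of $X$. Let $Y$ be the blow-up of the diagonal in $Y_2\times_XY_2$. Then $Y$ is smooth and projective, and $Y\to X^3$ has exactly three exceptional divisors, with valuations $\ord_{ab}$. Hence the Cox ring of $Y$ is $\cC$.

\begin{prop}\label{prop:fano}
The variety $Y$ is of Fano type: there is a klt pair $(Y,\Delta_0)$ with $-(K_Y+\Delta_0)$ ample.
\end{prop}
\begin{proof}
The projection of $\cW$ to the affine space with coordinates $\ell,h,\bar D$ is flat. Its fibres are reduced, and its generic fibre is smooth and irreducible. So $\cW$ is an irreducible complete intersection which is smooth in codimension one. It is therefore normal and Gorenstein. Its canonical sheaf is generated by
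\[
d\ell\wedge dh\wedge d\bar D\wedge\bigwedge_{j,c}\frac{du_{jc}}{u_{jc}}.
\]
The integral of $|du/u|^2$ over the part $|u|,|\bar p|\leq C$ of the curve $u\bar p=s$ is $O(1+|\log|s||)$. A finite product of logarithms of absolute values of nonzero polynomials is locally integrable. So the generator is locally square integrable, which means that $\cW$ is klt. In particular it has rational singularities.

By Boutot's theorem \cite{Bo} on reductive quotients and Proposition~\ref{prop:cox}, $\cC^U$ is finitely generated with rational singularities. Both properties pass from the $U$-invariants of a rational $G$-algebra to the algebra itself \cite[Theorem~D.5]{Ti}. The Cox ring $\cC$ is factorial \cite{EKW}. Being Cohen--Macaulay, it is Gorenstein, so its rational singularities are canonical. Finally, a smooth projective variety whose Cox ring is finitely generated and log terminal is of Fano type \cite[Theorem~1.1]{GOST}.
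\end{proof}

For a rational $m$-canonical form $\Omega$ and a prime divisor $E$ on a normal birational model, the \emph{log discrepancy} is
\[
A(\ord_E;\Omega)=1+\ord_E(\Omega)/m.
\]
We extend it by $A(c\cdot\ord_E;\Omega)=c\,A(\ord_E;\Omega)$. With this convention it is unchanged by finite extensions of the function field. On $\hX^r$ put $\Theta=\bigwedge_adt_a/t_a$. If $\omega$ is an $m$-canonical form on $X^r$, then $\omega\Theta^m$ is an $m$-canonical form on $\hX^r$ which does not depend on the chart. In the coordinates of \eqref{eq:tangent},
\[
\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\wedge dy_1\wedge dy_2=\pm\frac{\epsilon^{N}}{1-\tau\epsilon}\,d\tau\wedge d\epsilon\wedge dy_1\wedge d\xi .
\]
Since $\val_{12}$ restricts to $\ord_{12}$ on $\C(X^r)$, it follows that
\begin{equation}\label{eq:disc}
A(\val_{12};\omega\Theta^m)=A(\ord_{12};\omega)+1.
\end{equation}

We also use Kruskal's theorem \cite{Kr}. Consider a sum of $r$ decomposable tensors in a product of three vector spaces. Suppose that any $k_i$ of the $r$ vectors in the $i$-th space are independent, where $k_i\leq r$ and $k_1+k_2+k_3\geq2r+2$. Then the sum has no other decomposition with at most $r$ terms.

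\begin{thm}\label{thm:klt}
For every Segre--Veronese variety $X$, the cone $\hs_3(X)$ is of klt type. In particular $\sigma_3(X)$ is of klt type, has rational singularities, and is projectively normal and arithmetically Cohen--Macaulay.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:enlarge} we may assume that $n\geq3$ and $\dim V_j\geq3$ for all $j$. By Kruskal's theorem the function field of $\hs_3(X)$ is then $\C(\hX^3)^{\fS_3}$. Theorem~\ref{thm:normal} presents $S$ as an intersection of discrete valuation rings of this field. Every such presentation of a Krull domain includes the localizations at all primes of height one \cite[Theorem~12.3]{Ma}. So each prime divisor of $\hs_3(X)$ lies below a prime divisor of $\hX^3$ or below $\val_{12}$. In the first case the ramification index is $1$, because $\fS_3$ acts freely in codimension one. In the second case it is $2$.

Fix $0\neq L\in V^*$ and a hermitian norm on $V$. Put
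\[
\psi=L(x_1)L(x_2)L(x_3),\qquad \rho=\frac{\|x_1\wedge x_2\wedge x_3\|}{\|x_1\|\,\|x_2\|\,\|x_3\|}\leq1,
\]
and let $\Gamma$ be the pullback to $Y$ of the divisor of $\psi$ on $X^3$. By Proposition~\ref{prop:fano} there is a klt pair $(Y,\Delta)$ with $K_Y+\Delta\sim_\Q0$ and $\Delta\geq\eta\Gamma$ for some $\eta>0$. Choose an $m$-canonical form $\omega$ with divisor $-m\Delta$. On a log resolution of $\Delta$ and of the ideal generated by the coordinates of $x_1\wedge x_2\wedge x_3$, all log discrepancies of $\omega$ are positive. Hence for a small rational $\delta>0$,
\begin{equation}\label{eq:omega}
\Div_Y(\omega)\leq-m\delta\,\Gamma,\qquad\int_{X^3}\rho^{-6\delta}\,|\omega|^{2/m}<\infty.
\end{equation}
The group $\fS_3$ permutes the prime divisors of $Y$, viewed as valuations, and preserves $\Gamma$ and $\rho$. By H\"older's inequality, \eqref{eq:omega} persists when we replace $\omega$ by the product of its six translates and $m$ by $6m$. So we may assume that $\omega$ is invariant. After taking a power, $m$ is even and $m\delta$ is an integer. The form
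\[
\Omega=\psi^{m\delta}\,\omega\,\Theta^m
\]
is invariant and descends to $\hs_3(X)$. Put $\Delta'=-\Div(\Omega)/m$ on $\hs_3(X)$, so that $K+\Delta'\sim_\Q0$.

We check that $\Delta'$ is effective. By \eqref{eq:omega}, $\Omega$ has no zero along a divisor of $\hX^3$. By \eqref{eq:disc} and $\val_{12}(\psi)=-2$,
\[
A(\val_{12};\Omega)=A(\ord_{12};\omega)+1-2\delta<2.
\]
So a prime divisor below $\val_{12}$ has log discrepancy less than $1$, and $\Omega$ has no zero there either.

The pair is klt if $|\Omega|^{2/m}$ has finite mass on bounded sets. Suppose that $\|x_1+x_2+x_3\|\leq C$. Taking the exterior product with two of the $x_a$ gives $\|x_a\|\leq C/\rho$ for each $a$. Moreover $|\psi|$ is at most a constant times $\prod_a\|x_a\|$. Integrating first along the fibres over $X^3$, we bound the mass by a constant times
\[
\int_{X^3}\Bigl(\int_{|t|\leq C/\rho}|t|^{2\delta}\,\Bigl|\frac{dt}{t}\Bigr|^2\Bigr)^3|\omega|^{2/m}
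=C'\int_{X^3}\rho^{-6\delta}\,|\omega|^{2/m}<\infty.
\]
Thus $\hs_3(X)$ is of klt type. It has rational singularities, so it is Cohen--Macaulay. The affine charts of $\sigma_3(X)$ are quotients of affine open subsets of the cone by $\C^*$, so they are of klt type too.
\end{proof}

For $X=(\P^1)^n$ the canonical sheaf of $\hX^r$ is generated by
\begin{equation}\label{eq:Omega0}
\Omega_0=\bigwedge_{a=1}^r t_a\,dt_a\wedge dy_a,\qquad\text{and}\qquad A(\val_{12};\Omega_0)=n-3
\end{equation}
by \eqref{eq:disc}. The case $n=5$ appears in the list of Gorenstein secant line varieties in \cite{MOZ}. It remains special for $r=3$.

\begin{cor}
The variety $\sigma_3((\P^1)^5)$ is arithmetically Gorenstein.
\end{cor}
\begin{proof}
Kruskal's theorem applies with the factors grouped as $2+2+1$. So the prime divisors of the cone are as described in the previous proof. The form $\Omega_0$ is $\fS_3$-invariant because $\dim\hX=6$ is even, and $A(\val_{12};\Omega_0)=2$. Hence it descends to a form without zeros or poles on the cone, which is Cohen--Macaulay.
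\end{proof}

\section{Four or more points}\label{sec:four}

The obstruction for $r\geq4$ is the following. A polynomial of small degree in each variable which vanishes to high order where two of four points collide must vanish to unexpectedly high order where all four collide. We derive this from an inequality for plane curves.

\begin{lem}\label{lem:plane}
Let $Q(B,W^1,\dots,W^n)$ be a nonzero polynomial in vectors of $\C^3$, homogeneous of degree $d$ in $B$ and of degree $\kappa_j$ in $W^j$. Suppose that for every $B\neq0$ and every $j$, the polynomial $Q(B,\cdot)$ vanishes to order at least $a_j$ along $\{W^j\in\C B\}$. Then
\[
3\sum_ja_j\leq4d+\sum_j\kappa_j.
\]
\end{lem}
\begin{proof}
We may assume that all $a_j\geq0$. Consider the curves
\[
B(\tau)=(\tau,\ \tau^4-1,\ -\tau^3),\qquad s_\lambda(\tau)=(1+\lambda\tau^2,\ \tau,\ \tau^2+\lambda),
\]
viewed as triples of binary forms of degrees $4$ and $2$. Neither has a base point, and $B\cdot s_\lambda=0$. After a linear change of coordinates in $Q$ we have $Q(B(0),W_0^1,\dots,W_0^n)\neq0$ for general vectors $W_0^j$.

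Choose $\lambda_j$ with $s_{\lambda_j}(0)\cdot W_0^j=0$. By generality $\lambda_j^2\neq1$, so the entries of $s_{\lambda_j}$ form a basis of the binary quadrics. The linear syzygies of such a basis span its orthogonal plane at every $\tau$. Hence there is a triple $W^j(\tau)$ of linear forms with $W^j\cdot s_{\lambda_j}=0$ and $W^j(0)=W_0^j$. The cross product $B\times W^j$ equals $c_js_{\lambda_j}$ for a nonzero binary cubic $c_j$.

The binary form $Q(B(\tau),W^1(\tau),\dots,W^n(\tau))$ is nonzero of degree $4d+\sum\kappa_j$. Near any point of $\P^1$, complete $B(\tau)$ to a frame of $\C^3$. In this frame each monomial of $Q(B(\tau),\cdot)$ has degree at least $a_j$ in the last two coordinates of $W^j$, for every $j$. These coordinates of $W^j(\tau)$ are divisible by $c_j$. So the form is divisible by $\prod_jc_j^{a_j}$.
\end{proof}

\begin{lem}\label{lem:fourpoints}
Let $g(y_1,y_2,y_3,y_4)$ be a nonzero polynomial in four points of $\C^n$. Suppose that it vanishes to order at least $o\geq 0$ along all six diagonals, and that for $a=2,3,4$ it has degree at most $\nu_a$ in each coordinate of $y_a$. Then its order $k$ along $y_1=y_2=y_3=y_4$ satisfies
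\[
3k+n(\nu_2+\nu_3+\nu_4)\geq16\,o.
\]
\end{lem}
\begin{proof}
Expand $g$ in $y_1$ and the differences $y_a-y_1$. Keep the part of degree $k$ in the differences, and specialize $y_1$ in its coefficients to a general value. Then keep one nonzero component which is homogeneous, of degree $k_j$, in the $j$-th coordinates of the differences for each $j$. The bounds on orders and degrees are preserved. So we may assume that $g$ is translation invariant and multihomogeneous, with $\sum k_j=k$.

Substitute
\[
y_1=\alpha+\beta+\gamma,\quad y_2=\alpha-\beta-\gamma,\quad y_3=-\alpha+\beta-\gamma,\quad y_4=-\alpha-\beta+\gamma,
\]
where $\alpha,\beta,\gamma\in\C^n$. The diagonals $\Delta_{12}$ and $\Delta_{34}$ are given by $\beta+\gamma=0$ and $\beta-\gamma=0$. These are independent sets of variables, so $g$ has degree at most $k-2o$ in $\alpha$. The same bound holds for $\beta$ and $\gamma$.

In the space with coordinates $(\alpha_j,\beta_j,\gamma_j)$, the vectors $(\pm1,\pm1,\pm1)$ span four lines. These are the loci on which the $j$-th coordinates of all points except one, say $y_a$, coincide. For $a=2,3,4$, the bound on the degree shows that $g$ vanishes along the corresponding locus to order at least $k_j-\nu_a$.

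Multiply together the $M=8^n$ polynomials obtained from $g$ by changing signs of its $3n$ variables. The product is a polynomial $h$ in the vectors $(\alpha_j^2,\beta_j^2,\gamma_j^2)$, of degree $\kappa_j=Mk_j/2$ in the $j$-th one. Put $\kappa=\sum\kappa_j=Mk/2$. The total degree of $h$ in the first coordinates of these vectors is at most $\kappa-Mo$, and likewise for the second and the third coordinates. Sign changes permute the four lines transitively, and squaring is \'etale at their general points. So along the locus where the $j$-th vector lies in $\C(1,1,1)$, the polynomial $h$ vanishes to order at least
\[
a_j=\frac M4\,(3k_j-\nu_2-\nu_3-\nu_4).
\]
It follows that
\[
Q=(B_1B_2B_3)^{\kappa-Mo}\;h\bigl((W_1^j/B_1,\,W_2^j/B_2,\,W_3^j/B_3)_{j=1}^n\bigr)
\]
is a polynomial of degree $d=2\kappa-3Mo$ in $B$. It has the vanishing orders required in Lemma~\ref{lem:plane} when $B_1B_2B_3\neq0$, and by continuity for all $B\neq0$. That lemma gives $\sum a_j\leq3\kappa-4Mo$, that is,
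\[
3k-n(\nu_2+\nu_3+\nu_4)\leq6k-16\,o.\qedhere
\]
\end{proof}

To apply this inequality we need to know that the relevant divisors are not contracted by the sum map.

\begin{lem}\label{lem:divisors}
Let $X=(\P^1)^n$ with $r\geq 2$ and $n\geq3r$, and let $\Sigma$ be the normalization of $\hs_r(X)$. Then $\C(\Sigma)=\C(\hX^r)^{\fS_r}$, the map $\hX^r\to\Sigma$ is \'etale in codimension one, and $\val_{12}$ restricts to $2\ord_E$ for a prime divisor $E\subset\Sigma$.
\end{lem}
\begin{proof}
Split the factors into three groups of at least $r$ factors each, and write $x_a=x_a'\otimes x_a''\otimes x_a'''$ accordingly. Suppose that the $r$ points are pairwise distinct in $r-1$ factors of a group. Then products of linear forms separate each point from the others, so the $r$ vectors of that group are independent. This holds for all three groups outside a subset of $\hX^r$ of codimension at least two. On the complement $\fS_r$ acts freely, and by Kruskal's theorem the quotient maps injectively to $\Sigma$. By Zariski's main theorem this map is an open immersion. This proves the first two claims.

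By \eqref{eq:tangent}, the centre of $\val_{12}$ on $\hs_r(X)$ is the closure of the set of tensors
\[
T=\tau x+d\varphi_{y_1}(\xi)+x_3+\dots+x_r,\qquad x=\varphi(y_1).
\]
They depend on $\dim\Sigma-1$ parameters. It suffices to show that a general $T$ determines these parameters up to finitely many choices. Denote by $\dot x',\dot x'',\dot x'''$ the derivatives of $x',x'',x'''$ in the direction $\xi$. For general parameters the vectors $x',\dot x',x_3',\dots,x_r'$ are independent, as one sees on the diagonal rational normal curve. The same holds in the other groups. The contractions of $T$ along the third group thus form the space spanned by
\[
x'\otimes x'',\qquad \dot x'\otimes x''+x'\otimes\dot x'',\qquad x_a'\otimes x_a''\quad(a\geq3).
\]
Its only elements of rank one are the multiples of $x'\otimes x''$ and of the $x_a'\otimes x_a''$. The same argument applies to the other contractions. So $T$ determines $[x],[x_3],\dots,[x_r]$ up to finitely many choices.

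For each $a\geq3$ there is a product of linear forms which is singular at $x$, vanishes at $x_b$ for all $b\geq3$ with $b\neq a$, and is nonzero at $x_a$. Hence $x_3,\dots,x_r$ are independent modulo the tangent space of $\hX$ at $x$. The remaining parameters $\tau,\xi,t_3,\dots,t_r$ are therefore determined as well.
\end{proof}

\begin{thm}\label{thm:four}
Let $r\geq 4$ and $n\geq\max(81,3r)$. The normalization of $\sigma_r((\P^1)^n)$ is not of lc type. No Segre product with $n$ factors has $r$-th secant variety of klt type.
\end{thm}
\begin{proof}
Let $X=(\P^1)^n$ and let $\Sigma$ be as in Lemma~\ref{lem:divisors}. For $a=2,3,4$ replace the coordinates $y_a$ by $y_a-y_1$. Let $\vartheta$ be the monomial valuation with weight $3$ on the entries of these three differences, weight $n$ on $t_2,t_3,t_4$, and weight $0$ on all other coordinates. For the form \eqref{eq:Omega0} we get
\[
A(\vartheta;\Omega_0)=3\cdot3n+3\cdot2n=15n.
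\]
The valuation $\vartheta$ is nonnegative on $\C[\hX^r]$, so it has a centre on $\Sigma$. Let $\zeta$ be the generic point of this centre. It does not lie over the vertex, since $\vartheta(t_1+\dots+t_r)=0$.

Suppose that a neighbourhood of $\zeta$ carries a log canonical pair with boundary $\Delta\geq0$. Choose an $m$-canonical form $\Omega$ with divisor $-m\Delta$ near $\zeta$. Then $\Omega^{-1}$ is a local section of $\mathcal O_\Sigma(-mK_\Sigma)$. As $\Sigma$ is affine, we can make it a global section by multiplying it by a function that is invertible at $\zeta$. Now $\Omega$ has no zero along any prime divisor of $\Sigma$, and $A(\vartheta;\Omega)\geq0$.

By Lemma~\ref{lem:divisors} the pullback of $\Omega$ equals $\Omega_0^m/f$ for some $f\in\C[\hX^r]$. By the same lemma and \eqref{eq:Omega0}, for all $a\neq b$ we have
\[
n-3-\val_{ab}(f)/m=A(\val_{ab};\Omega)\leq2.
\]
Write $f=\sum_\nu t^\nu g_\nu(y)$ with $\nu\in\Z_{\geq0}^r$. The polynomial $g_\nu$ has degree at most $\nu_a$ in each coordinate of $y_a$. By \eqref{eq:ordval} it vanishes to order at least $m(n-5)$ along every diagonal. Lemma~\ref{lem:fourpoints}, applied for general $y_5,\dots,y_r$, gives $\vartheta(t^\nu g_\nu)\geq16m(n-5)$ for every $\nu$. Hence
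\[
A(\vartheta;\Omega)=15n-\vartheta(f)/m\leq15n-16(n-5)=80-n<0,
\]
a contradiction.

Away from the vertex, $\Sigma$ is a $\C^*$-bundle over the normalization of $\sigma_r(X)$. This proves the first statement. The second follows from it by Lemma~\ref{lem:enlarge}.
\end{proof}

\begin{cor}\label{cor:iff}
The variety $\sigma_r(X)$ is of klt type for every Segre product $X$ if and only if $r\leq 3$.
\end{cor}
\begin{proof}
For $r=1$ it is smooth, and for $r=2$ it is covered by normal toric varieties \cite{MOZ}. The other cases are Theorems~\ref{thm:klt} and~\ref{thm:four}.
\end{proof}

\end{document}
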